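# A short proof of the factor representation theorem for high-dimensional functional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tavakoli, Nisol and Hallin proved that a stationary panel of Hilbert-space-valued time series has an $r$-factor representation exactly when $r$ of its covariance eigenvalues diverge and the next one stays bounded. They also identified the common component. We give a short, self-contained proof of both statements under the same hypotheses. The existence proof does not use principal components. The argument behind Sylvester's law of inertia shows that the map from weights to weighted sums is bounded on a subspace of codimension at most $r$. The map is therefore a bounded operator plus one of rank at most $r$, and the range of the latter is the factor space.

## 1. The theorem

Let $H_1,H_2,\dots$ be real separable Hilbert spaces. Let $x_{it}\in H_i$, for $i\in\mathbb N$ and $t\in\mathbb Z$, be centred, square-integrable random elements that are jointly second-order stationary in $t$.

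Put $\mathbf H_N=H_1\oplus\dots\oplus H_N$. Let $\lambda^x_{N,j}$ be the $j$-th largest eigenvalue of the covariance operator of $(x_{1t},\dots,x_{Nt})$, taken to be $0$ if $j>\dim\mathbf H_N$. Put $\lambda^x_j=\sup_N\lambda^x_{N,j}$. For $a\in\mathbf H_N$ write $\langle a,x_t\rangle=\sum_{i\le N}\langle a_i,x_{it}\rangle$. The same notation applies to other panels.

Following [10, Definition 2.1], an **$r$-factor representation** is a decomposition
$$x_{it}=\chi_{it}+\xi_{it},\qquad \chi_{it}=\sum_{l=1}^r b_{il}u_{lt},\qquad b_{il}\in H_i,$$
in which the real process $u_t=(u_{1t},\dots,u_{rt})$ is jointly second-order stationary with $x$, and:

- (i) $u_t$ is centred and has a positive definite covariance matrix;
- (ii) $\mathbb E\,\xi_{it}=0$ and $\mathbb E[u_{lt}\xi_{it}]=0$ for all $i,l,t$;
- (iii) $\lambda_1^\xi<\infty$;
- (iv) $\lambda_r^\chi=\infty$.

The **aggregation space** $\mathcal D_t$ is the set of mean-square limits $\lim_N\langle a_N,x_t\rangle$ with $a_N\in\mathbf H_N$ and $\|a_N\|\to0$. For a finite-dimensional subspace $U\subset L^2(\Omega)$, let $\operatorname{proj}_{H_i}(\,\cdot\mid U)$ be the orthogonal projection of $L^2(\Omega;H_i)$ onto $\operatorname{span}\{ub:u\in U,\ b\in H_i\}$.

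**Theorem** ([10, Theorems 2.2 and 2.3]). *Let $r\ge1$.*

*(a) The panel has an $r$-factor representation if and only if $\lambda^x_r=\infty$ and $\lambda^x_{r+1}<\infty$.*

*(b) In every such representation, $\mathcal D_t=\operatorname{span}(u_{1t},\dots,u_{rt})$ and $\chi_{it}=\operatorname{proj}_{H_i}(x_{it}\mid\mathcal D_t)$. In particular, $\chi$ and $\xi$ are unique.*

## 2. Earlier proofs and what is new

The scalar theorem goes back to Chamberlain and Rothschild [6, Theorem 4] and Chamberlain [5]. The loadings in [6] are limits obtained from leading eigenvectors, under the extra assumption that the smallest covariance eigenvalue stays away from zero. Bottegal and Picci [4, Theorem 5.1] give a different argument for the decomposition of a scalar covariance matrix. Forni and Lippi [7] proved the dynamic analogue. Later proofs of the scalar static theorem are due to Gersing [8] and to Barigozzi and Hallin [2, Proposition 1].

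The functional theorem is proved in [10, Appendix D.1] by the method of [7]. That proof takes seven lemmas and a proposition, in four stages:

1. Compare the first $r$ normalized principal components at two cross-sectional sizes.
2. Rotate them recursively along a subsequence so that they converge.
3. Introduce Cauchy sequences of subspaces and prove that the associated projections converge.
4. Pass to the limit in the residual covariance operators.

The 2026 account by Barigozzi and Gersing [1, §2.2], on which I rely for the recent scalar proofs, describes the same route and calls the existence direction "complicated". They simplify it by adding hypotheses, including linear growth of the leading eigenvalues with distinct limiting slopes.

**What is new here is the proof.** One elementary lemma replaces all four stages, and no hypothesis is added. There are no rotations, perturbation estimates, subsequences or weak limits. The only limit taken in constructing the factors is the extension of a bounded linear map by continuity. The only spectral theory used is the Courant–Fischer formula.

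The lemma combines two classical devices:

- the choice of a maximal positive subspace, from Sylvester's law of inertia and the theory of indefinite inner products [3];
- extension from a subspace of finite codimension, as in the comparison of Gelfand and approximation numbers of bounded operators [9].

The point is that neither device needs the operator to be bounded, or even closable. Both can therefore be applied to the whole infinite panel at once. I know of no earlier proof of the representation theorem along these lines, even for scalar panels. The necessity in (a) and the easy inclusion in (b) are proved in the usual way, as in [10].

## 3. The proof

### Notation

Let $T$ be any linear map from a real inner product space $A$ to a real Hilbert space. Define
$$\lambda_j(T)=\sup_{\substack{F\subset A\\ \dim F=j}}\ \min_{\substack{a\in F\\ \|a\|=1}}\|Ta\|^2\ \in[0,\infty],\tag{1}$$
where $F$ runs over subspaces and $\sup\emptyset=0$. Thus $\lambda_1(T)=\|T\|^2$, and $\lambda_j(T)=0$ if $\operatorname{rank}T<j$.

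If $T=C+Z$ and the ranges of $C$ and $Z$ are orthogonal, then $\|Ta\|^2=\|Ca\|^2+\|Za\|^2$. Hence (1) gives
$$\lambda_j(C)\le\lambda_j(T)\le\lambda_j(C)+\|Z\|^2.\tag{2}$$

### The lemma

**Lemma.** *Let $r\ge0$ and suppose $c=\lambda_{r+1}(T)<\infty$. Then $T=S+R$ with $\|S\|^2\le c$ and $\operatorname{rank}R\le r$.*

*Proof.* Consider the symmetric bilinear form
$$q(a,b)=\langle Ta,Tb\rangle-c\langle a,b\rangle .$$
Call a subspace *positive* if $q(a,a)>0$ for all its nonzero elements. By (1), no subspace of dimension $r+1$ is positive. Choose a positive subspace $F$ of largest dimension, possibly $F=\{0\}$, and set
$$G=\{a\in A:\ q(a,f)=0\text{ for all }f\in F\}.$$
Then $\operatorname{codim}G\le\dim F\le r$.

Suppose some $a\in G$ had $q(a,a)>0$. Then $a\notin F$, and
$$q(f+sa,f+sa)=q(f,f)+s^2q(a,a)\qquad(f\in F,\ s\in\mathbb R).$$
So $F+\mathbb Ra$ would be a larger positive subspace, which is impossible. Therefore $\|Ta\|^2\le c\|a\|^2$ for all $a\in G$.

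In the completion of $A$, extend $T|_G$ by continuity to $\overline G$ and by zero on $G^\perp$. Let $S$ be the restriction of this operator to $A$. Then $\|S\|^2\le c$. The map $R=T-S$ vanishes on $G$, so its rank is at most $r$. ∎

### The panel as a linear map

Padding with zeros gives $\mathbf H_1\subset\mathbf H_2\subset\cdots$. Take $A=\bigcup_N\mathbf H_N$ and define
$$X_t:A\to L^2(\Omega),\qquad X_ta=\langle a,x_t\rangle .$$
On $\mathbf H_N$, the quantity $\|X_ta\|^2$ is the quadratic form of the covariance operator, which is positive and compact. The Courant–Fischer formula states that, for $j\le\dim\mathbf H_N$,
$$\lambda^x_{N,j}=\max_{\substack{F\subset \mathbf H_N\\ \dim F=j}}\ \min_{\substack{a\in F\\ \|a\|=1}}\|X_ta\|^2.\tag{3}$$
Every finite-dimensional subspace of $A$ lies in some $\mathbf H_N$. So $\lambda^x_{N,j}$ increases with $N$ to $\lambda_j^x=\lambda_j(X_t)$. The same holds for any other panel.

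### Necessity in (a)

Given a representation, fix $t$ and write $X_t=C+Z$, where
$$Ca=\langle a,\chi_t\rangle,\qquad Za=\langle a,\xi_t\rangle.\tag{4}$$
The two ranges are orthogonal by (ii), and $\operatorname{rank}C\le r$. By (2),
$$\lambda_r^x\ge\lambda_r^\chi=\infty,\qquad \lambda^x_{r+1}\le\|Z\|^2=\lambda_1^\xi<\infty.$$

### Sufficiency in (a)

Let $K$ be the closed span of all the variables $X_ta$. Its elements are centred. By stationarity, the shift $X_ta\mapsto X_{t+1}a$ preserves inner products, so it extends to a unitary operator $W$ on $K$.

Apply the lemma to $X_0:A\to K$, and let $P$ be the orthogonal projection onto $U=R(A)$. Since $(I-P)R=0$,
$$\|(I-P)X_0\|^2=\|(I-P)S\|^2\le\lambda^x_{r+1}<\infty.\tag{5}$$
Now apply (2) to $X_0=PX_0+(I-P)X_0$. Because $\lambda_r(X_0)=\infty$, it gives
$$\lambda_r(PX_0)=\infty.\tag{6}$$
In particular $\dim U\ge r$, so $\dim U=r$.

Choose an orthonormal basis $v_1,\dots,v_r$ of $U$ and set
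$$u_{lt}=W^tv_l,\qquad b_{il}=\mathbb E[v_lx_{i0}],\qquad \chi_{it}=\sum_l b_{il}u_{lt},\qquad \xi_{it}=x_{it}-\chi_{it}.$$
The expectation defining $b_{il}$ exists in $H_i$ by Cauchy–Schwarz. For every $a\in A$,
$$\langle a,\chi_t\rangle=\sum_l\langle X_0a,v_l\rangle\,W^tv_l=W^tPX_0a,\qquad \langle a,\xi_t\rangle=W^t(I-P)X_0a.$$

Since $W$ is unitary and shifts both $u$ and $x$, these processes are jointly second-order stationary. Condition (i) holds because the $v_l$ are centred and orthonormal. Condition (ii) holds because $(I-P)X_0a$ is centred and orthogonal to $U$. Conditions (iii) and (iv) are (5) and (6).

### Part (b)

Take any representation and fix $t$. Let $C,Z$ be as in (4), and let $U=\operatorname{span}(u_{1t},\dots,u_{rt})$. Then $C(A)\subset U$. Also $\dim U=r$ by (i), and $Z$ is bounded by (iii).

If $a_N\to0$ and $X_ta_N\to p$, then $Za_N\to0$, so $p=\lim Ca_N\in U$. Thus $\mathcal D_t\subset U$.

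Conversely, let $v\in U$ and put $\mu_N=\lambda^\chi_{N,r}$. By (iv), $\mu_N\to\infty$. For large $N$, formula (3) for $\chi$ gives an $r$-dimensional subspace of $\mathbf H_N$ on which $\|Ca\|^2\ge\mu_N\|a\|^2$, with $\mu_N>0$. The map $C$ sends this subspace injectively into $U$, hence onto $U$. So there is $a_N\in\mathbf H_N$ with
$$Ca_N=v,\qquad\|a_N\|^2\le\|v\|^2/\mu_N.\tag{7}$$
Then $a_N\to0$ and $X_ta_N=v+Za_N\to v$. Thus $\mathcal D_t=U$.

Finally, $\chi_{it}$ lies in $\operatorname{span}\{ub:u\in U,\ b\in H_i\}$, and by (ii) $\xi_{it}$ is orthogonal to this space. Hence $\chi_{it}=\operatorname{proj}_{H_i}(x_{it}\mid\mathcal D_t)$. The right side depends only on $x$, so the decomposition is unique. This proves the theorem. ∎

## 4. An example and two by-products

Nothing in this section is needed for the theorem.

**How the lemma finds a factor.** Let $x_i=u+e_i$, where $u,e_1,e_2,\dots$ are orthonormal scalar variables, and let $Ta=\sum a_ix_i$. Here $r=1$, $c=1$ and $q(a,b)=(\sum a_i)(\sum b_i)$.

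The space $G$ consists of the finitely supported weights with sum zero, and on it $Ta=\sum a_ie_i$. Since $G$ is dense in $\ell^2$, the lemma returns
$$Sa=\sum a_ie_i,\qquad Ra=\Big(\sum a_i\Big)u.$$
It thus recovers $u$, although $u$ is not a finite combination of the observations.

For the two by-products, keep the notation of the proof of (b). Write $P_V$ for the orthogonal projection onto a subspace $V$.

**The idiosyncratic eigenvalues.** *We have $\lambda_j^\xi=\lambda^x_{r+j}$ for every $j\ge1$.*

The lemma and (2) give a Schmidt–Eckart–Young formula for an arbitrary linear map:
$$\lambda_{k+1}(T)=\min_{\dim V\le k}\|(I-P_V)T\|^2.\tag{8}$$
Take $T=X_t$ and $k=r+j-1$. If $(I-P_V)X_t$ is bounded, then $I-P_V$ annihilates $\mathcal D_t=U$. So only the spaces $V=U\oplus V'$ with $V'\subset U^\perp$ and $\dim V'\le j-1$ matter in (8). For these, $(I-P_V)X_t=(I-P_{V'})Z$. Applying (8) to $Z:A\to U^\perp$ proves the claim.

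**Convergence of principal components.** The proof in [10] first establishes convergence of the principal subspaces and then deduces the theorem. Here that convergence is a consequence.

Let $N$ be large enough that $\mu_N>0$. Let $P_N$ project onto the span of the first $r$ principal components of $(x_{1t},\dots,x_{Nt})$. This span has dimension $r$, since $\lambda^x_{N,r}\ge\mu_N$.

Put $c=\lambda^x_{r+1}=\|Z\|^2$. Removing from $a\in\mathbf H_N$ its components along the first $r$ eigenvectors shows that $\|(I-P_N)X_ta\|^2\le c\|a\|^2$. For a unit vector $v\in U$, write $v=X_ta_N-Za_N$ with $a_N$ as in (7). Then $\|(I-P_N)v\|\le2\sqrt{c/\mu_N}$. Summing over an orthonormal basis $v_1,\dots,v_r$ of $U$ gives, in Hilbert–Schmidt norm,
$$\|P_N-P_U\|_{\mathrm{HS}}^2=2r-2\operatorname{tr}(P_NP_U)=2\sum_{l=1}^r\|(I-P_N)v_l\|^2\le\frac{8rc}{\mu_N}\longrightarrow0 .$$
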